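\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof for Bo\c{t}'s Non-(FPV) Operator\\ via a Shift Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.5em}
\begin{abstract}
Following Weifeng Yang's disproof of Rockafellar's sum conjecture, Radu Ioan
Bo\c{t} exhibited a maximally monotone operator on $c_0(\N_0\times\N)$ that is
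not of type (FPV) and whose domain has a nonconvex closure. We give a shorter
proof of his theorem, for the same operator. In Minty's variables each block of
the operator is a shift, so the duality pairing telescopes. With a dual
coordinate as parameter, the gap in the domain shrinks to a single point, and
one passage to the limit replaces the case analysis. The proof uses only
elementary facts about real series.
\end{abstract}

\section{Motivation and the shift route}

Let $X$ be a real Banach space and $A:X\rightrightarrows X^*$. We call
$(z,p)\in X\times X^*$ monotonically related to a set $G\subseteq X\times X^*$ if
\[
 \pair{z-x}{p-a}\ge0\qquad\forall(x,a)\in G.
\]
The operator $A$ is monotone if all points of $\gra A$ are monotonically related
to $\gra A$, and maximally monotone if, in addition, no other points are. A
maximally monotone $A$ is of type (FPV) if, whenever an open convex set $U$
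meets $\dom A$, each pair in $U\times X^*$ that is monotonically related to
$\gra A\cap(U\times X^*)$ lies in $\gra A$.

Rockafellar \cite{Rockafellar} showed that in a reflexive space the sum of two
maximally monotone operators $A$ and $B$ is maximally monotone provided that
\begin{equation}\label{eq:cq}
 \dom A\cap\inte(\dom B)\ne\varnothing.
\end{equation}
Yang \cite{Yang} disproved the conjecture that reflexivity can be dropped.
Bo\c{t} \cite{Bot} then reduced Yang's construction to the explicit operator
recalled in Section~\ref{sec:operator}. Both proofs express the primal variable
through triangular summation maps and rely on a quadratic identity for these
maps. Both use a parameter ranging over $(-\infty,-1)\cup(1,+\infty)$. In both,
the gap $[-1,1]$ is a separate case, settled by taking limits at its two
endpoints and averaging the resulting inequalities.

Two changes of variables make these steps unnecessary.
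\begin{itemize}
\item We pass to the half-sum and half-difference of the weighted primal
coordinates and the dual coordinates. The defining formula is then
\emph{equivalent} to a shift relation with one boundary value in each block.
No triangular map has to be introduced or inverted.
\item We parametrize the graph by the dual coordinate $s=a_{0,1}$, which takes
every real value except $0$. Each real number is a limit of such values, so one
limit treats all candidate pairs. Monotonicity also needs no cases.
\end{itemize}
We check the failure of (FPV) from the definition, so Simons' theorem on domain
closures \cite[Theorem~44.2]{Simons}, used in \cite{Bot}, is not needed either.

Only the proof is new. The obstruction, a limiting sequence of block sums that
no element of $\ell^1$ can have, is Yang's, and both \cite{Yang} and \cite{Bot}
test a candidate pair along lines in the graph. From \cite{Bot} we also take
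the points \eqref{eq:points}, the Lipschitz estimate in
Section~\ref{sec:monotone} and the pair $(0,-e_{0,1})$ in
Section~\ref{sec:fpv}. Half-sums and half-differences are the classical device
of Minty \cite{Minty}; Yang applies them to one scalar pair. For earlier linear
examples with triangular structure, see \cite{BuenoSvaiter} on $c_0$, and
\cite[Remark~3.11]{BWY}, where such operators on $\ell^2$ are written in terms
of shifts.

\section{The operator and the geometric idea}\label{sec:operator}

From now on $I=\N_0\times\N$, $X=c_0(I)$ and $X^*=\ell^1(I)$, with the usual
pairing and unit vectors $e_{b,j}$. To each $x\in X$ with $|x_{0,1}|>1$
associate the array
\begin{equation}\label{eq:operator}
a_{b,j}=
\begin{cases}
x_{0,1}-\sgn(x_{0,1}),&b=0,\ j=1,\\
0,&b=0,\ j\ge2,\\[1mm]
\displaystyle
4^b\left(x_{b,j}+2\sum_{k=1}^{j-1}(-1)^{j-k}x_{b,k}\right)
+\frac{2(-1)^{j-1}}{|x_{0,1}|^b},&b\ge1,\ j\ge1.
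\end{cases}
\end{equation}
Let $D$ consist of those $x\in X$ with $|x_{0,1}|>1$ for which this array
belongs to $\ell^1(I)$. Put $Ax=\{a\}$ on $D$ and $Ax=\varnothing$ elsewhere.

\begin{theorem}[{\cite[Theorem~1]{Bot}}]\label{thm:main}
The operator $A$ is maximally monotone and is not of type (FPV). Its domain $D$
is nonempty and satisfies
\begin{equation}\label{eq:projection}
 \{x_{0,1}:x\in D\}=(-\infty,-1)\cup(1,+\infty),
\end{equation}
and the norm closure $\overline D$ is not convex.
\end{theorem}

For any $(x,a)\in X\times X^*$ and $b,j\ge1$, define the Minty variables
$u_{b,j},v_{b,j}$ by
\begin{equation}\label{eq:minty}
 4^bx_{b,j}=u_{b,j}+v_{b,j},\qquad a_{b,j}=u_{b,j}-v_{b,j}.
\end{equation}
They depend linearly on $(x,a)$, and
\begin{equation}\label{eq:squares}
 x_{b,j}\,a_{b,j}=4^{-b}\bigl(u_{b,j}^2-v_{b,j}^2\bigr).
\end{equation}
On the graph of $A$, each block of $v$ turns out to be the corresponding block
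of $u$ moved one place to the right. The vacated first place holds $-g_b(s)$,
where $s=a_{0,1}$ and
\[
 g_b(s)=(1+|s|)^{-b}\qquad(s\in\R,\ b\ge1).
\]
Each $g_b$ is continuous on all of $\R$, but $g_b(0)=1$ for every $b$. This
last fact will exclude the value $s=0$.

\section{The shift relation, domain points, and telescoping}

\begin{lemma}\label{lem:graph}
A pair $(x,a)\in X\times X^*$ lies in $\gra A$ if and only if it satisfies the
linear conditions
\begin{equation}\label{eq:L}\tag{L}
 a_{0,j}=0\quad\forall j\ge2,\qquad v_{b,j+1}=u_{b,j}\quad\forall b,j\ge1,
\end{equation}
and, with $s=a_{0,1}$, the boundary conditions
\begin{equation}\label{eq:B}\tag{B}
 s\ne0,\qquad x_{0,1}=s+\sgn s,\qquad v_{b,1}=-g_b(s)\quad\forall b\ge1.
\end{equation}
Every $s\ne0$ occurs at some point of $\gra A$.
\end{lemma}
\begin{proof}
As $a\in\ell^1(I)$, the pair lies in $\gra A$ exactly when $|x_{0,1}|>1$ and
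\eqref{eq:operator} holds. The conditions $|x_{0,1}|>1$ and
$s=x_{0,1}-\sgn(x_{0,1})$ are together equivalent to $s\ne0$ and
$x_{0,1}=s+\sgn s$, and they give $|x_{0,1}|^{-b}=g_b(s)$. Since
$2v_{b,j}=4^bx_{b,j}-a_{b,j}$, the last line of \eqref{eq:operator} then reads
\[
 v_{b,j}=(-1)^jg_b(s)-4^b\sum_{k=1}^{j-1}(-1)^{j-k}x_{b,k}.
\]
This is the closed form of the recursion $v_{b,1}=-g_b(s)$,
$v_{b,j+1}=4^bx_{b,j}-v_{b,j}$. As $4^bx_{b,j}-v_{b,j}=u_{b,j}$, the
equivalence follows. Finally, for $s\ne0$, the choice $u=0$ gives the pair
\begin{equation}\label{eq:points}
 x=(s+\sgn s)e_{0,1}-\sum_{b\ge1}4^{-b}g_b(s)e_{b,1},\qquad
 a=se_{0,1}+\sum_{b\ge1}g_b(s)e_{b,1},
\end{equation}
which lies in $X\times X^*$ and satisfies \eqref{eq:L} and \eqref{eq:B}.
\end{proof}

\begin{lemma}\label{lem:telescope}
If $(x,a)\in X\times X^*$ satisfies \eqref{eq:L}, then $v_{b,1}\to0$ as
$b\to+\infty$, and
\begin{equation}\label{eq:pairing}
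 \pair{x}{a}=x_{0,1}a_{0,1}-\sum_{b\ge1}4^{-b}v_{b,1}^2.
\end{equation}
\end{lemma}
\begin{proof}
Fix $b\ge1$. By \eqref{eq:L}, \eqref{eq:minty} and \eqref{eq:squares},
\[
 a_{b,j}=v_{b,j+1}-v_{b,j},\qquad
 x_{b,j}a_{b,j}=4^{-b}\bigl(v_{b,j+1}^2-v_{b,j}^2\bigr).
\]
Since $2v_{b,j}=4^bx_{b,j}-a_{b,j}\to0$ as $j\to+\infty$, the sums over $j$
telescope to $-v_{b,1}$ and $-4^{-b}v_{b,1}^2$, respectively. The first gives
$\sum_{b\ge1}|v_{b,1}|\le\|a\|_1$, hence $v_{b,1}\to0$. The second gives
\eqref{eq:pairing}, because the series defining $\pair xa$ converges absolutely.
\end{proof}

\section{Monotonicity}\label{sec:monotone}

Take $(x,a),(x',a')\in\gra A$ with $s=a_{0,1}$ and $s'=a'_{0,1}$. Their
difference satisfies \eqref{eq:L}, so \eqref{eq:pairing} and \eqref{eq:B} yield
\[
 \pair{x-x'}{a-a'}=(s-s')^2+(\sgn s-\sgn s')(s-s')
 -\sum_{b\ge1}4^{-b}\bigl(g_b(s)-g_b(s')\bigr)^2.
\]
The middle term is nonnegative. The function $g_b$ is $b$-Lipschitz on $\R$,
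and $\sum_{b\ge1}b^24^{-b}=\frac{20}{27}<1$. Hence the right-hand side is
nonnegative, and $A$ is monotone.

\section{Maximality}

Let $(z,p)\in X\times X^*$ be monotonically related to $\gra A$, and denote its
Minty variables by $\tilde u,\tilde v$. By Lemma~\ref{lem:graph}, it suffices to
verify \eqref{eq:L} and \eqref{eq:B} for $(z,p)$.

\medskip\noindent\emph{The linear conditions.}
Fix $(x,a)\in\gra A$. We may replace either one coordinate $x_{0,j}$ with
$j\ge2$, or one common value $u_{b,j}=v_{b,j+1}$, by an arbitrary
$\lambda\in\R$. This alters finitely many coordinates and preserves
\eqref{eq:L} and \eqref{eq:B}, so the new pair is again in $\gra A$. By
\eqref{eq:squares}, applied to the difference of the two pairs,
$\pair{z-x}{p-a}$ becomes a constant plus
\[
 -\lambda p_{0,j}\qquad\text{or}\qquad
 4^{-b}\bigl[(\tilde u_{b,j}-\lambda)^2-(\tilde v_{b,j+1}-\lambda)^2\bigr],
\]
respectively. Both expressions are affine in $\lambda$, and a nonnegative affine
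function on $\R$ has slope zero. Therefore $p_{0,j}=0$ and
$\tilde v_{b,j+1}=\tilde u_{b,j}$, which is \eqref{eq:L}.

\medskip\noindent\emph{The boundary conditions.}
Put $r=p_{0,1}$. We can now apply \eqref{eq:pairing} to the difference of
$(z,p)$ and the point \eqref{eq:points}. This gives
\begin{equation}\label{eq:scalar}
 \sum_{b\ge1}4^{-b}\bigl(\tilde v_{b,1}+g_b(s)\bigr)^2
 \le(z_{0,1}-s-\sgn s)(r-s)\qquad\forall s\ne0.
\end{equation}
Let $s\to r$ through nonzero values. The right-hand side tends to $0$, hence so
does each term on the left, and the continuity of $g_b$ gives
\[
 \tilde v_{b,1}=-g_b(r)\qquad\forall b\ge1.
\]
Since $\tilde v_{b,1}\to0$ by Lemma~\ref{lem:telescope}, while $g_b(0)=1$ for
all $b$, we have $r\ne0$. The factor $z_{0,1}-s-\sgn s$ is therefore continuous
at $s=r$. By \eqref{eq:scalar}, it is nonnegative just left of $r$ and
nonpositive just right of $r$. So it vanishes at $r$, that is,
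$z_{0,1}=r+\sgn r$. Thus \eqref{eq:B} holds, and $A$ is maximally monotone.

\section{The nonconvex domain closure and the failure of (FPV)}\label{sec:fpv}

By Lemma~\ref{lem:graph}, the values of $x_{0,1}$ on $D$ are the numbers
$s+\sgn s$ with $s\ne0$. This proves \eqref{eq:projection} and
$D\ne\varnothing$. The continuous linear functional $x\mapsto x_{0,1}$ thus
takes the values $2$ and $-2$ on $\overline D$, but not the value $0$, so
$\overline D$ is not convex.

The open half-space $U=\{x\in X:x_{0,1}>-1\}$ meets $D$ and contains $0$. If
$(x,a)\in\gra A$ and $x\in U$, then $s=a_{0,1}>0$ and $x_{0,1}=1+s$. By
\eqref{eq:pairing},
\begin{equation}\label{eq:witness}
 \pair{0-x}{-e_{0,1}-a}=x_{0,1}+\pair xa
 =(1+s)^2-\sum_{b\ge1}4^{-b}g_b(s)^2>1-\frac13>0.
\end{equation}
But $(0,-e_{0,1})\notin\gra A$, since $0\notin D$. Hence $A$ is not of type
(FPV), and Theorem~\ref{thm:main} is proved.\qed

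\section{Consequence for the sum conjecture}

Inequality \eqref{eq:witness} also gives the nonmaximal sum found in \cite{Bot}.

\begin{corollary}
Let $N_C$ be the normal cone operator of $C=\{x\in X:x_{0,1}\ge-1\}$. The
operators $A$ and $B=N_C$ are maximally monotone and satisfy \eqref{eq:cq}, but
their sum is not maximally monotone.
\end{corollary}
\begin{proof}
The subdifferential of a proper lower semicontinuous convex function on a Banach
space is maximally monotone \cite[Theorem~A]{RockafellarSubdifferential}. This
applies to $N_C$, the subdifferential of the indicator function of $C$. We have
$\inte C=U$ and $D\cap C=D\cap U\ne\varnothing$, so \eqref{eq:cq} holds. Since
$N_C(x)=\{0\}$ on $U$, it follows that $\gra(A+N_C)=\gra A\cap(U\times X^*)$. By
\eqref{eq:witness}, the pair $(0,-e_{0,1})$ is monotonically related to this
set without belonging to it.
\end{proof}

\section*{Disclosure of AI assistance}

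This note, including its proofs, was produced by an AI system and has not been
refereed.

\end{document}
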